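# Two-cut asymptotics for the complex quartic weight: a short proof by coercivity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barhoumi obtained strong asymptotics, with error $O(1/n)$, for the polynomials orthogonal with respect to $e^{-N(z^4/4+tz^2/2)}$ when the complex parameter $t$ lies in the two-cut region. His proof is a Riemann–Hilbert steepest descent analysis in genus one. We give a short, self-contained proof on the whole region, with the same error. After a quadratic substitution, the orthogonality form is coercive with respect to a Gaussian norm. It then suffices to write down an approximately orthogonal polynomial, and a binomial series in Hermite polynomials provides one.

## 1. Introduction

### The theorem

For $t\in\mathbb C$ and $N>0$, let $V(z)=z^4/4+tz^2/2$. Let $P_n$ be a monic polynomial of degree $n$ such that
$$\int_{\mathbb R}z^kP_n(z)e^{-NV(z)}\,dz=0,\qquad 0\le k<n .$$
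The weight is complex, so existence and uniqueness have to be proved. Write $\mathfrak p_n$ for the coefficient of $z^{n-2}$ in $P_n$, and put
$$h_n=\int_{\mathbb R}P_n^2e^{-NV}dz,\qquad \gamma_n^2=h_n/h_{n-1}.$$
The three-term recurrence is then $zP_n=P_{n+1}+\gamma_n^2P_{n-1}$.

For $y\notin[-2,2]$, define $w=w(y)$ by $y=w+1/w$, $|w|>1$. Then $\sqrt{y^2-4}=w-1/w=w/w'$. Set
$$\phi(y)=\tfrac14\operatorname{Re}(w^2-w^{-2})-\log|w|=\tfrac12\operatorname{Re}\int_{-2}^y\sqrt{s^2-4}\,ds .$$
This function extends continuously by $0$ to $[-2,2]$. On the rest of $\mathbb R$ it is positive and grows like $y^2/4$. In the upper half-plane its vertical derivative is $-\frac12\operatorname{Im}(w-1/w)<0$. Since $\phi(\bar y)=\phi(y)$, for every real $x$,
$$\phi(x+is)\ \text{ decreases strictly to }-\infty\text{ as }|s|\text{ increases}. \tag{1}$$

The *two-cut region* $\mathcal O_2$ is the open set to the left of the two unbounded curves $\phi=0$ that issue from $-2$; see [3, Theorems 1.1 and 1.2]. By (1), this means
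$$\mathcal O_2=\{t:\ \operatorname{Re}t<-2,\ \phi(t)>0\}.$$
For $t\in\mathcal O_2$, put $\kappa=-1/w(t)$. Then
$$\kappa+1/\kappa=-t,\qquad |\kappa|<1,\qquad \operatorname{Re}\kappa>0 .$$
Fractional powers are principal unless stated otherwise.

**Theorem.** *Fix a compact set $T\subset\mathcal O_2$ and numbers $L>0$, $\rho>1$. Write $n=2m+\varepsilon$ with $\varepsilon\in\{0,1\}$, and put $\alpha=\varepsilon-\frac12$. For all large $n$, all real $N$ with $|N-n|\le L$, and all $t\in T$, the polynomial $P_n$ exists and is unique. Whenever $w=w(z^2+t)$ satisfies $|w|\ge\rho$,*
$$P_n(z)=z^{\varepsilon}\,\frac{w^m e^{N/(4w^2)}}{(1-w^{-2})^{1/2}}\Big(1+\frac\kappa w\Big)^{-\alpha}\big(1+O(n^{-1})\big). \tag{2}$$
*Moreover,*
$$h_n=2\pi e^{N(t^2/4-1/2)}\kappa^{-\alpha}\big(1+O(n^{-1})\big), \tag{3}$$
$$\gamma_n^2=\kappa^{-2\alpha}+O(n^{-1}),\qquad \mathfrak p_n=mt-\alpha\kappa+O(n^{-1}). \tag{4}$$
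*The implied constants and the threshold for $n$ depend only on $T,L,\rho$.*

This contains both main theorems of Barhoumi [1, Theorems 3.2 and 3.6]. Section 5 translates it into the notation used there and corrects two misprints in the formula for $h_n$.

### Previous work

Bleher and Its [4] treated real $t<-2$. Claeys, Grava and McLaughlin [7] and Wen, Wong and Xu [13] studied related weights with real parameters. Bertola and Tovbis [2] gave leading asymptotics of the recurrence coefficients for complex parameters, under inequality and non-vanishing hypotheses. Bleher, Gharakhloo and McLaughlin [3] described the phase diagram explicitly. The Szegő-type theorems for varying weights of Totik [12] and of Denisov and Yattselev [8] concern positive measures, so they do not cover complex $t$.

To my knowledge, [1] contains the only previous proof of the theorem on all of $\mathcal O_2$. It uses an S-curve and its equilibrium measure, a theta-function parametrix on a genus-one surface, four Airy parametrices, and small-norm theory for Riemann–Hilbert problems.

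### What is new

The contribution is the proof, which uses none of those tools and quotes no asymptotic theorem on orthogonal polynomials. Its inputs are the standard identities for Hermite polynomials, Stirling's formula, Fourier inversion and basic complex analysis.

The substitution $y=z^2+t$ turns the weight into a Gaussian times $(y-t)^{\pm1/2}$. The condition $\phi(t)>0$ makes everything outside a real neighbourhood of $[-2,2]$ exponentially small. On that neighbourhood, $(y-t)^{\pm1/2}$ has positive real part. This gives existence, uniqueness and stability at once.

Several ingredients have precedents. The quadratic substitution is classical and was combined with Riemann–Hilbert analysis for real $t$ in [7]. Magnus [9] related fixed complex weights to positive ones through Toeplitz matrices. The comparison of a varying Jacobi matrix with a Laurent matrix appears, for example, in [5]. The stability step is the argument of Céa's lemma [6].

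**Conventions.** Put $M=N/2$, so that $m-M$ is bounded, and assume that $M$ is large. The constants $C,c>0$ and those implied by $O(\cdot)$ depend only on $T,L,\rho$. We write $\mathcal P_j$ for the complex polynomials of degree at most $j$.

## 2. Hermite polynomials

Let $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ be the inner product and norm of $\mathcal H=L^2(\mathbb R,e^{-Mx^2/2}dx)$, with the inner product linear in its first argument. Let $H_j$ be the monic orthogonal polynomials of $\mathcal H$. Put $\psi_j=H_j/\|H_j\|$ and $\lambda_j=\sqrt{j/M}$ for $j\ge0$, and $\psi_j=0$, $\lambda_j=0$ for $j<0$. The standard identities [11, §5.5] become
$$x\psi_j=\lambda_{j+1}\psi_{j+1}+\lambda_j\psi_{j-1},\qquad H_j'=jH_{j-1},\qquad H_j''-MxH_j'+jMH_j=0,$$
and $\|H_j\|^2=\sqrt{2\pi/M}\;j!\,M^{-j}$. By Stirling's formula, $\nu:=\|H_m\|$ satisfies
$$\nu^2=2\pi e^{-M}\big(1+O(M^{-1})\big). \tag{5}$$

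For $j$ near $m$ we have $\lambda_j\approx1$. Multiplication by $x$ should therefore resemble multiplication by $X=\zeta+1/\zeta$ on the unit circle $\mathbb T$. To make this precise, define a contraction $U:L^2(\mathbb T)\to\mathcal H$ by
$$U\Big(\sum_{k\in\mathbb Z}u_k\zeta^k\Big)=\sum_{k\in\mathbb Z}u_k\psi_{m+k}.$$
Let $\|u\|_*^2=\sum(1+k^2)|u_k|^2$ be the first Sobolev norm on $\mathbb T$.

**Lemma 1.** *Let $u$ be a smooth function on $\mathbb T$.*

*(a) $\|xUu-U(Xu)\|\le CM^{-1}\|u\|_*$.*

*(b) If $F(x)=1+\int_{\mathbb R}f(\xi)e^{i\xi x}d\xi$ with $f$ integrable, then*
$$\|F\,Uu-U(F(X)u)\|\le CM^{-1}\|u\|_*\int_{\mathbb R}(1+\xi^2)|f(\xi)|\,d\xi .$$

*Proof.* (a) The recurrence gives, for all $k\in\mathbb Z$,
$$xU\zeta^k-U(X\zeta^k)=(\lambda_{m+k+1}-1)\psi_{m+k+1}+(\lambda_{m+k}-1)\psi_{m+k-1}.$$
Also $|\lambda_j-1|\le|\lambda_j^2-1|\le|j-M|/M$ for all $j\in\mathbb Z$. Both coefficients above are therefore $O((1+|k|)/M)$, and orthonormality gives (a) for trigonometric polynomials. The general case follows by taking limits, since multiplication by $x$ is a closed operator.

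(b) The function $e^{i\xi X}u$ has Sobolev norm at most $C(1+|\xi|)\|u\|_*$. By (a), $xU(e^{i\xi X}u)\in\mathcal H$, so we may differentiate in $\mathcal H$:
$$\frac{d}{d\xi}\Big[e^{-i\xi x}U(e^{i\xi X}u)\Big]=-ie^{-i\xi x}(xU-UX)(e^{i\xi X}u).$$
Integrating from $0$ to $\xi$ and using (a), we get
$$\|e^{i\xi x}Uu-U(e^{i\xi X}u)\|\le CM^{-1}(1+\xi^2)\|u\|_* .$$
Integration against $f(\xi)\,d\xi$ proves (b). ∎

The next lemma converts norm estimates into pointwise ones. Part (b) is the classical Plancherel–Rotach formula [10] away from the zeros. We include its proof.

**Lemma 2.** *Uniformly for $|w(y)|\ge\rho$, we have $\psi_m(y)\neq0$ and the following hold.*

*(a) For $q=\sum_{k=0}^mc_k\psi_{m-k}$,*
$$\frac{q(y)}{\psi_m(y)}=\sum_{k=0}^mc_kw^{-k}+O(\|q\|/M).$$
*In particular, $|q(y)|\le C\|q\|\,|\psi_m(y)|$.*

*(b) $H_m(y)=G(y)\big(1+O(M^{-1})\big)$, where $G=w^me^{M/(2w^2)}(1-w^{-2})^{-1/2}$.*

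*Proof.* (a) Let $\Pi$ be the orthogonal projection onto $\mathcal P_{m-1}$, and let $K$ be the operator $p\mapsto\Pi(xp)$ on $\mathcal P_{m-1}$. It is self-adjoint, and the recurrence gives $\|K\|\le2\lambda_m=2+O(M^{-1})$. Hence $\|(y-K)^{-1}\|\le C$.

By the recurrence, the nonzero vector $v=\sum_{j<m}\psi_j(y)\psi_j$ satisfies
$$(y-K)v=\lambda_m\psi_m(y)\,\psi_{m-1}.$$
Thus $\psi_m(y)\ne0$. The function $u=\sum_{k\ge1}(w\zeta)^{-k}$ satisfies $\|u\|_*\le C$ and $(y-X)u=\zeta^{-1}-w^{-1}$. By Lemma 1(a),
$$(y-K)Uu=\Pi U(\zeta^{-1}-w^{-1})+O(M^{-1})=\psi_{m-1}+O(M^{-1})$$
in norm. Comparing the two equations gives $\|v/\psi_m(y)-Uu\|=O(M^{-1})$, that is,
$$\sum_{k=1}^m\Big|\frac{\psi_{m-k}(y)}{\psi_m(y)}-w^{-k}\Big|^2=O(M^{-2}).$$
The Cauchy–Schwarz inequality gives (a).

(b) Put $S=H_m'/(MH_m)=\lambda_m\psi_{m-1}/\psi_m$. By (a), $S=1/w+O(M^{-1})$. This holds for every $\rho>1$, so Cauchy's estimate gives $S'=(1/w)'+O(M^{-1})$.

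The differential equation for $H_m$ reads $S'/M+S^2-yS+m/M=0$, or equivalently
$$M(S-1/w)(w-S)=m-M+S'.$$
Therefore
$$\frac{H_m'}{H_m}=MS=\frac Mw+\frac{m-M+(1/w)'}{w-1/w}+O(M^{-1})=\frac{G'}{G}+O(M^{-1}),$$
where the last step uses $w'/w=1/(w-1/w)$.

The quotient $H_m/G$ is analytic at infinity with value $1$, so $w^2(\log(H_m/G))'$ is analytic there too. The maximum principle on $|w|\ge\rho$ now gives $|(\log(H_m/G))'|\le CM^{-1}|w|^{-2}$. Integrate from infinity along a ray in the $w$-plane, using $|dy|\le2|dw|$. ∎

Combining Lemma 2 with (5) and $y^2=w^2+2+w^{-2}$, we obtain
$$|q(y)|^2\,\big|e^{-My^2/2}\big|\le C\|q\|^2\,|w|^{2(m-M)}e^{-2M\phi(y)}\qquad(q\in\mathcal P_m,\ |w|\ge\rho). \tag{6}$$

## 3. The orthogonality form is coercive

In this section $\varepsilon$ may be either $0$ or $1$, whatever the parity of $n$, and $\alpha=\varepsilon-\frac12$. For a polynomial $q$, put $q^*(y)=\overline{q(\bar y)}$; note that $\|q^*\|=\|q\|$.

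With $y=z^2+t$ we have $NV=My^2/2-Nt^2/4$. Hence
$$\int_{\mathbb R}z^{2\varepsilon}\,(pq^*)(z^2+t)\,e^{-NV(z)}dz=e^{Nt^2/4}B(p,q), \tag{7}$$
where
$$B(p,q)=\int_\Gamma p(y)q^*(y)\,(y-t)^{\alpha}e^{-My^2/2}dy .$$
Initially $\Gamma$ is the ray $t+[0,\infty)$. The singularity at $t$ is integrable and the Gaussian decays in horizontal strips. By Cauchy's theorem we may instead take
$$\Gamma=[t,\operatorname{Re}t]\cup[\operatorname{Re}t,+\infty).$$

Choose $\delta>0$ with $\operatorname{Re}t\le-2-3\delta$ on $T$. Fix a smooth function $\chi:\mathbb R\to[0,1]$ that equals $1$ on $I=[-2-\delta,2+\delta]$ and vanishes for $|x|\ge2+2\delta$. Put
$$F(x)=\chi(x)(x-t)^\alpha+1-\chi(x).$$
On the support of $\chi$, the number $x-t$ stays in a compact subset of the open right half-plane. Therefore
$$\operatorname{Re}F\ge c,\qquad |F|\le C\qquad\text{on }\mathbb R .$$
Also, $F-1$ is supported in a fixed interval and its first four derivatives are bounded uniformly for $t\in T$. Its Fourier transform is thus $O((1+|\xi|)^{-4})$, and the integral in Lemma 1(b) is $O(1)$.

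**Lemma 3.** *For $p,q\in\mathcal P_m$,*
$$|B(p,q)-\langle Fp,q\rangle|\le Ce^{-cM}\|p\|\,\|q\|. \tag{8}$$
*Consequently,*
$$\operatorname{Re}B(q,q)\ge c\|q\|^2,\qquad |B(p,q)|\le C\|p\|\,\|q\|. \tag{9}$$

*Proof.* The two integrands in (8) agree on $I$. On the remaining set $\Sigma=(\Gamma\cup\mathbb R)\setminus I$ we have $|y|\ge2+\delta$, so (6) applies with $\rho=w(2+\delta)$.

Moreover, $\phi(y)\ge c(1+|y|^2)$ on $\Sigma$. On $\mathbb R\setminus I$ this holds because $\phi$ is positive and grows quadratically. On the bounded vertical segment it holds because (1) gives $\phi(y)\ge\phi(t)\ge\min_T\phi>0$.

The left side of (8) is therefore at most
$$C\|p\|\,\|q\|\int_\Sigma\big(1+|y-t|^\alpha\big)|w|^{2(m-M)}e^{-2cM(1+|y|^2)}|dy| .$$
The integral is $O(e^{-cM})$, since $m-M$ is bounded and $|y-t|^\alpha$ is locally integrable on $\Sigma$, uniformly in $t$. This proves (8), and (9) follows from the bounds on $F$. ∎

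## 4. Proof of the theorem

**An approximate solution.** On $\mathbb T$ we have
$$\kappa\,(X-t)=(1+\kappa\zeta)(1+\kappa/\zeta).$$
All four factors have positive real part, so the identity remains true when each is raised to the principal power $\alpha$. Put
$$u=(1+\kappa/\zeta)^{-\alpha},\qquad \tilde p=Uu=\sum_{k=0}^m\binom{-\alpha}{k}\kappa^k\psi_{m-k}.$$
Since $\max_T|\kappa|<1$, we have $\|\tilde p\|\le\|u\|_*\le C$. Since $X\in[-2,2]$,
$$F(X)u=(X-t)^\alpha u=\kappa^{-\alpha}(1+\kappa\zeta)^\alpha .$$
This contains no negative powers of $\zeta$. Hence $U(F(X)u)$ is $\kappa^{-\alpha}\psi_m$ plus a vector orthogonal to $\mathcal P_m$. By Lemma 1(b) and (8),
$$B(\tilde p,q)=\kappa^{-\alpha}\langle\psi_m,q\rangle+O(\|q\|/M),\qquad q\in\mathcal P_m. \tag{10}$$

**The exact solution.** By (9), $B$ is nondegenerate on the finite-dimensional space $\mathcal P_{m-1}$. So there is $r\in\mathcal P_{m-1}$ such that $p=\tilde p+r$ satisfies $B(p,q)=0$ for all $q\in\mathcal P_{m-1}$. Taking $q=r$ and using (9) and (10),
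$$c\|r\|^2\le|B(r,r)|=|B(\tilde p,r)|\le C\|r\|/M .$$
Thus
$$\|r\|=O(M^{-1}). \tag{11}$$

Define
$$P_n(z)=\nu\,z^\varepsilon p(z^2+t).$$
This polynomial is monic of degree $n$. By (7) it is orthogonal to the lower powers of $z$ of its own parity. By symmetry it is orthogonal to all powers of the other parity. This proves existence.

For uniqueness, note that the difference of two solutions lies in $\mathcal P_{n-1}$ and is orthogonal to $\mathcal P_{n-1}$. The same is true of its even and odd parts. Each part has the form $z^{\varepsilon'}q(z^2+t)$ with $\varepsilon'\in\{0,1\}$ and $q\in\mathcal P_m$. Testing against $z^{\varepsilon'}q^*(z^2+t)$ gives $B(q,q)=0$ for the exponent $\varepsilon'-\frac12$. Hence $q=0$ by (9).

**Asymptotics.** By Lemma 2(a) and (11), for $|w|\ge\rho$,
$$\frac{p(y)}{\psi_m(y)}=\sum_{k=0}^m\binom{-\alpha}{k}\Big(\frac\kappa w\Big)^k+O(M^{-1})=\Big(1+\frac\kappa w\Big)^{-\alpha}\big(1+O(M^{-1})\big).$$
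The last step uses $\max_T|\kappa|<1$. Multiplying by $z^\varepsilon\nu\psi_m(y)=z^\varepsilon H_m(y)$ and applying Lemma 2(b) gives (2).

Since $p^*-\psi_m\in\mathcal P_{m-1}$, formulas (7) and (9)–(11) give
$$h_n=\nu^2e^{Nt^2/4}B(p,p^*)=\nu^2e^{Nt^2/4}B(p,\psi_m)=\nu^2e^{Nt^2/4}\big(\kappa^{-\alpha}+O(M^{-1})\big).$$
With (5), this is (3). Replacing $n$ by $n-1$ at fixed $N$, and $L$ by $L+1$, changes the sign of $\alpha$. Dividing the two instances of (3) gives the formula for $\gamma_n^2$.

Finally, (11) shows that the coefficient of $\psi_{m-1}$ in $p$ is $-\alpha\kappa+O(M^{-1})$. We have $\nu\psi_{m-1}=\lambda_mH_{m-1}$, and $H_m$ has no term in $y^{m-1}$. Hence
$$\nu p(y)=y^m+\big(-\alpha\kappa+O(M^{-1})\big)y^{m-1}+\cdots .$$
Substituting $y=z^2+t$ gives the formula for $\mathfrak p_n$. ∎

## 5. Translation into Barhoumi's notation

This section only compares formulas and is not used in the proof. Put
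$$a=\sqrt{-2-t},\qquad b=\sqrt{2-t},\qquad \ell_*=\tfrac{t^2}{4}-\tfrac12,\qquad R=(z^2-a^2)(z^2-b^2)=y^2-4 .$$
Then $a=\kappa^{-1/2}-\kappa^{1/2}$ and $b=\kappa^{-1/2}+\kappa^{1/2}$, because these expressions have the right squares and positive real parts.

### The polynomials

Theorem 3.2 of [1] states that
$$P_n=e^{ng}\Big(D^{N-n}A\,\big(\Theta^{(0)}(\infty)/\Theta^{(0)}\big)^{\varepsilon}+O(n^{-1})\Big), \tag{12}$$
locally uniformly for $t\in\mathcal O_2$ and $z\notin J_t$. We identify each ingredient.

The set $J_t$ consists of the two arcs from $\pm a$ to $\pm b$ on which $z\sqrt R\,dz=\frac12\sqrt{y^2-4}\,dy$ is imaginary. Thus $J_t=\{z:z^2+t\in[-2,2]\}$. Every compact set of pairs $(z,t)$ with $z\notin J_t$ has $|w|\ge\rho$ for some $\rho>1$.

The function $g$ is determined by $g'=\frac12(V'-z\sqrt R)=z/w$ and $g=\log z+o(1)$ at infinity. The function $D$ is $\exp(\ell_*/2+V/2-y\sqrt R/8)$. With the branch $w^{1/2}\sim z$, these definitions give
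$$e^g=w^{1/2}e^{1/(4w^2)},\qquad D=e^{1/(4w^2)}.$$

Next, $A=(\gamma+\gamma^{-1})/2$, where $\gamma^{\pm2}=(z\mp b)(z\pm a)/\sqrt R$ and $\gamma(\infty)=1$. Since $t+ab=-2\kappa$,
$$A^2=\frac{z^2-ab+\sqrt R}{2\sqrt R}=\frac{1+\kappa/w}{1-w^{-2}} .$$
The leading term of (2) is therefore $e^{ng}D^{N-n}AE^\varepsilon$, where
$$E=\frac{zw^{1/2}}{w+\kappa},\qquad E^2=\frac{w+1/\kappa}{w+\kappa}.$$
The second identity uses $z^2w=(w+\kappa)(w+1/\kappa)$.

It remains to identify $E$ with the theta quotient. On the Riemann surface of $\sqrt R$, let $0^{(0)}$ and $0^{(1)}$ be the points over $z=0$, at which $w=-1/\kappa$ and $w=-\kappa$ respectively. The meromorphic function $E^2$ has a double zero at $0^{(0)}$, a double pole at $0^{(1)}$, and no other zeros or poles.

In [1], $\Theta^{(0)}$ is the restriction to the sheet $|w|>1$ of
$$\Theta=\frac{\theta\big(\mathcal A-\mathcal A(0^{(1)})-\frac{1+\tau}2\big)}{\theta\big(\mathcal A-\mathcal A(0^{(0)})-\frac{1+\tau}2\big)},\qquad \theta(s)=\sum_{k\in\mathbb Z}e^{\pi i\tau k^2+2\pi iks}.$$
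Here $\mathcal A$ is the Abel map, with periods $1$ and $\tau$. It has period $1$ on the cycle over $[-a,a]$, and the two values $\mathcal A(0^{(k)})$ are taken along that cycle. The map $(z,\sqrt R)\mapsto(-z,-\sqrt R)$ preserves $dz/\sqrt R$ and exchanges the two halves of the cycle between $0^{(0)}$ and $0^{(1)}$. The two values therefore differ by $\pm\frac12$.

By the quasi-periodicity of $\theta$, the function $\Theta^2$ is single-valued. Modulo periods, the only zero of $\theta$ is a simple one at $(1+\tau)/2$, so the divisor of $\Theta^2$ is opposite to that of $E^2$. Hence $E^2\Theta^2$ is constant, and $E(\infty)=1$ gives $E=\Theta^{(0)}(\infty)/\Theta^{(0)}$.

Since $D^{N-n}AE^\varepsilon$ is bounded for $|w|\ge\rho$, formula (2) implies (12).

### The coefficients

We have $\kappa^{1/2}=(b-a)/2$ and $-t=(a^2+b^2)/2$. So, up to errors $O(1/k)$, (4) says
$$\gamma_{2k}^2=\frac{(a-b)^2}{4},\qquad \gamma_{2k+1}^2=\frac4{(a-b)^2},$$
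$$\mathfrak p_{2k}=kt+\frac{(a-b)^2}8,\qquad \mathfrak p_{2k-1}=kt+\frac{3a^2+2ab+3b^2}8 .$$
Formula (3) says
$$h_n=2\pi e^{N\ell_*}\Big[\Big(\frac{b-a}2\Big)^{(-1)^n}+O(n^{-1})\Big].$$
These are the assertions of [1, Theorem 3.6], apart from two misprints there in the formula for $h_n$. Both can be seen for real $t<-2$.

- The factor $b-a$ is printed as $a-b$, which would make $h_n$ negative.
- The error is printed outside the factor $e^{N\ell_*}$, although the proof in [1] places it inside. Read literally, it would make $\gamma_n^2-\kappa^{-2\alpha}$ exponentially small. For $N=n+1$ this contradicts the string equation $\gamma_n^2(t+\gamma_{n-1}^2+\gamma_n^2+\gamma_{n+1}^2)=n/N$.
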